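\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newcommand{\XXX}{\mathscr X}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\age}{age}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Modular curves and the stacky Batyrev--Manin conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a global function field of any characteristic $p$, and let $N$ be any positive integer. We prove an asymptotic formula for the number of non-isotrivial elliptic curves over $F$ with a cyclic $N$-isogeny and naive height at most $B$. For $p\geq5$ and $p\nmid N$, it establishes over $F$ the stacky Batyrev--Manin conjecture for the genus zero curves $\XXX_0(N)$, which Darda and Han proved over $\QQ$. Their exponents persist in characteristic $3$. In characteristic $2$ they change for $N=5,7,9$. For example, the number of $5$-isogenies has order $B^{1/4}$, whereas the power of $B$ in the other characteristics prime to $5$ is $B^{1/6}$.
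\end{abstract}

\maketitle

\section{Introduction}
\subsection{Batyrev--Manin conjecture and stacks}
\subsubsection{}
Darda and Yasuda \cite{DY1} attach two invariants $a$ and $b$ to a height on a Deligne--Mumford stack over a number field. They conjecture that, outside a thin set, the number of rational points of height at most $B$ grows like $B^a(\log B)^{b-1}$. Darda and Han \cite{DH} test this on the modular stacks $\XXX_0(N)$ whose coarse space $X_0(N)$ has genus zero, that is, for $N$ in
$$\mathfrak N_0=\{1,2,\dots,10,12,13,16,18,25\}.$$
They compute $a$ and $b$ for the naive height. They then deduce the conjecture over $\QQ$ from known counts of isogenies, among them \cite{BS,MV,Mol,AHPP}.

\subsubsection{}
The conjecture has a counterpart over global function fields \cite[Conjecture 1.1]{DY2}, which predicts the order of magnitude $B^a(\log B)^{b-1}$. For smooth tame stacks the invariants are defined as in characteristic zero. It also covers wild stacks, of which few have been counted. Modular curves give examples of both kinds. The stack $\XXX_0(N)$ is tame when $p\nmid 6N$, it can have wild points when $p=3$, and it is wild everywhere when $p=2$; see \cite{KZB}.

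Over function fields, the case $N=1$ is due to de Jong \cite{dJ} for $\mathbb F_q(T)$ and to Achenjang \cite[Theorem 3.4.4]{Ach} in general. Exact formulas over $\mathbb F_q(T)$ are in \cite{BPS,Park}. For $p\geq5$, the cases $N=2,4$ follow from the counts on weighted projective stacks in \cite{BPS,Phi1}. We know of no earlier asymptotic formula for the other levels.

\subsection{Results}
Let $F$ be the function field of a smooth projective geometrically connected curve $C$ of genus $g$ over $k=\mathbb F_q$, of characteristic $p$. For an elliptic curve $E/F$ put
$$h(E)=\tfrac1{12}\deg\Delta_{\min}(E),\qquad H(E)=q^{12h(E)}.$$
This is the naive height, as $F$ has no archimedean places. Let $\mathcal N_N(B)$ be the number of $F$-isomorphism classes of pairs $(E,\Phi)$, where $j(E)\notin k$, $H(E)\leq B$, and $\Phi\subset E$ is a cyclic subgroup scheme of order $N$. When $p\mid N$, cyclicity is meant as in \cite{KM}. For an ordinary curve over a field it puts no condition on the $p$-part of $\Phi$. Write $i$ and $\omega$ for primitive fourth and third roots of unity.

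\begin{thm}\label{main}
Let $N\geq1$, and let $M$ be the largest divisor of $N$ prime to $p$. Assume that $X_0(M)$ has a non-constant $F$-point. Then there is a constant $c>0$ such that
$$\mathcal N_N(B)\sim c\,B^a(\log B)^{b-1}\qquad(B=q^{12n},\ n\to\infty),$$
where $(a,b)$ is given by the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$M$ & $p$ odd & $p=2$\\ \hline
$1$ & $(5/6,\,1)$ & $(5/6,\,1)$\\ \hline
$2$ & $(1/2,\,1)$ & --\\ \hline
$3$ & $(1/3,\,2)$ & $(1/3,\,2)$\\ \hline
$4$ & $(1/3,\,1)$ & --\\ \hline
$5$ & $(1/6,\,5-[F(i):F])$ & $(1/4,\,1)$\\ \hline
$6,8$ & $(1/6,\,2)$ & --\\ \hline
$7$ & $(1/6,\,2)$ & $(1/6,\,5-[F(\omega):F])$\\ \hline
$9$ & $(1/6,\,2)$ & $(1/6,\,4)$\\ \hline
$\geq10$ & $(1/6,\,1)$ & $(1/6,\,1)$\\ \hline
\end{tabular}
\end{center}
\end{thm}

The assumption always holds for $M\in\mathfrak N_0$, and when it fails $\mathcal N_N(B)=0$. So the theorem covers every level over every global function field. For odd $p$ and $M\in\mathfrak N_0$, the exponents are those of \cite[Theorem 1.3]{DH}. For $p=2$ the growth is strictly faster when $M=5,7,9$.

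\begin{thm}\label{conj}
Let $p\geq5$ and $N\in\mathfrak N_0$ with $p\nmid N$. The $a$- and $b$-invariants of the naive height on $\XXX_0(N)_k$ are those in the table. Hence the stacky Batyrev--Manin conjecture holds for this height over $F$. The thin set may be taken to be the set of points with constant image in $X_0(N)$.
\end{thm}

\begin{rem}
The exponent $1/4$ comes from an explicit family. In characteristic $2$, the curves
$$y^2+a_1xy=x^3+a_2x^2+c_1^5(c_1+a_1)$$
have a $5$-isogeny. Take $a_1,c_1\in H^0(L)$ and $a_2\in H^0(L^2)$, with $\deg L=n$. Modulo the substitutions $y\mapsto y+\sigma x$, this gives about $q^{3n}=B^{1/4}$ equations.
\end{rem}

\begin{rem}
We treat only the naive height. Also, for $p=2,3$ we determine the true exponents but do not compute the invariants that \cite{DY2} defines through twisted arcs. We therefore do not claim that conjecture in these two characteristics.
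\end{rem}

Theorem \ref{main} follows from a weighted statement for levels prime to $p$.

\begin{thm}\label{weighted}
Let $p\nmid N$, and assume that $X_0(N)$ has a non-constant $F$-point. Let $\mu\colon F\to[1,\infty)$ be bounded, and equal to a constant $\mu_0$ on $F\setminus F^p$. Then the conclusion of Theorem \ref{main} holds when each pair is counted with weight $\mu(j(E))$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{weighted}]
Write $N=p^fM$. A curve $E$ with $j=j(E)\notin k$ is ordinary and has automorphism group $\{\pm1\}$. A subgroup scheme of order $p^f$ amounts to a decomposition $f=f_1+f_2$ and an \'etale subgroup of order $p^{f_2}$ in $E_1=E^{(p^{f_1})}$. The latter is unique if it exists.

If it exists, the dual of the quotient map is purely inseparable, so $j(E_1)\in F^{p^{f_2}}$. Conversely, if $j(E_1)\in F^{p^{f_2}}$, then $E_1$ is a quadratic twist of some $E_2^{(p^{f_2})}$, and the kernel of Verschiebung gives the subgroup. So the number of subgroup schemes of order $p^f$ is
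$$\mu(j)=\#\{(f_1,f_2):f_1+f_2=f,\ j^{p^{f_1}}\in F^{p^{f_2}}\}.$$
It lies between $1$ and $f+1$, and it equals $\lfloor f/2\rfloor+1$ for $j\notin F^p$. Apply Theorem \ref{weighted} at level $M$.
\end{proof}

\subsection{Strategy of proof of Theorem \ref{weighted}}
As in \cite{MV,Mol,Phi2}, we sum first over quadratic twists and then over points of $X_0(N)$. The first sum is expressed through local weights. In characteristic $2$ the twists are Artin--Schreier twists, and the main point is Lemma \ref{local2}. It shows that the local twists with bounded minimal discriminant form a coset of an explicit group. (Reduction types of twists in residue characteristic $2$ are studied in \cite{BRS,Wang}.)

For $2\leq N\leq9$, the weights are determined near one or two points of $X_0(N)$. We sum them by Fourier analysis on the additive group or on a torus, following the method of \cite{CLT,BT,Bou}. For $N\geq10$, the sum over $X_0(N)$ converges.

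\subsection{Organization}
Section \ref{prelim} treats Euler products and twists. Section \ref{modular} computes the local weights and proves Theorem \ref{conj}. Section \ref{counting} proves Theorem \ref{weighted}.

\subsection{Notation}
A place $v$ has degree $d_v$, and $q_v=q^{d_v}$. We write $F_v=k_v((\pi))$, with ring of integers $\OO_v$ and $|z|=q_v^{-v(z)}$. Haar measure gives $\OO_v$ volume $1$. In expansions in $F_v$, the symbol $O(z)$ means an element of absolute value at most $|z|$. Given an integer $r$, we put $R=q_v^r$. A divisor is written $D=\sum r_v\,v$.

We set $w=2$ if $p$ is odd and $w=1$ if $p=2$. The degree of $X_0(N)\to X(1)$ is $\kappa=N\prod_{l\mid N}(1+1/l)$. The indicator of a condition is $\one[\,\cdot\,]$. Implied constants never depend on $v$ or $r$.

\section{Preliminaries}\label{prelim}
\subsection{Euler products}
For a unitary character $\chi$ of $\Pic(C)$, put $L(y,\chi)=\prod_v(1-\chi(v)y^{d_v})^{-1}$ and $\zeta(y)=L(y,1)$. If $\chi$ is non-trivial on $\Pic^0(C)$, then $L(y,\chi)$ is a polynomial. Otherwise $\chi=z^{\deg}$ and $L(y,\chi)=\zeta(zy)$. The only pole of $\zeta$ in $|y|<1$ is a simple pole at $1/q$; see \cite[Chapters 5 and 9]{Ros}.

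\begin{lem}\label{euler}
Let $\alpha\geq1$. Let $\beta_r\geq0$ be integers with $\beta_r=0$ for $r>3$, and put $b=\sum\beta_r$. Let $c_v(r)\geq0$ satisfy $c_v(0)=1$ and
\begin{equation}\label{star}
q_v^{-\alpha r}c_v(r)=\beta_rq_v^{-1}+O\big((r+1)q_v^{-1-r/8}\big)\qquad(r\geq1).
\end{equation}
Let $z_\chi(n)$ be the coefficient of $x^n$ in $\prod_v\sum_rc_v(r)\chi(v)^rx^{rd_v}$. Then $z_\chi(n)\ll q^{\alpha n}n^{b-1}$. If $\beta_1\geq1$, then $z_1(n)\sim c\,q^{\alpha n}n^{b-1}$ with $c>0$, and $z_\chi(n)\ll q^{\alpha n}n^{b-2}$ for $\chi$ non-trivial on $\Pic^0(C)$.
\end{lem}

\begin{proof}
Write the product as $\mathcal G(x)\prod_rL(q^{\alpha r-1}x^r,\chi^r)^{\beta_r}$. For $|x|\leq q^{-\alpha+1/20}$, the factor of $\mathcal G$ at $v$ is $1+O(q_v^{-1-1/20})$. So the only poles in this disc lie on $|x|=q^{-\alpha}$, and they have order at most $b$.

Suppose $\beta_1\geq1$. If $\chi$ is non-trivial on $\Pic^0(C)$, the factor with $r=1$ has no pole. If $\chi=1$, that factor has a pole only at $q^{-\alpha}$, and $\mathcal G(q^{-\alpha})>0$. Then $q^{-\alpha}$ is the only pole of order $b$. The claims follow by subtracting principal parts.
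\end{proof}

\subsection{Twists in odd characteristic}
Let $j\in F\setminus k$, and fix an equation $y^2=f(x)$ with invariant $j$ and discriminant $\Delta$, where $f$ is a monic cubic. The curves with invariant $j$ are $E_d\colon y^2=d^3f(x/d)$, for $d\in F^\times/F^{\times2}$.

Call $r\in\ZZ$ \emph{admissible} at $v$ if some translate $f(x+\xi)=x^3+a_2x^2+a_4x+a_6$, with $\xi\in F_v$, satisfies $|a_{2l}|\leq R^l$ for $l=1,2,3$. The admissible integers are those at least some $\rho_v$. Put
$$\phi_v(r)=\one[r\geq\rho_v],\qquad D_j=\sum_v\rho_v\,v.$$
The integral equations of $E_d$ over $F_v$ have discriminants of valuation $6r+v(\Delta)$, with $r\geq\rho_v$ and $r\equiv v(d)\pmod2$. Also $6\rho_v+v(\Delta)\geq\max(0,-v(j))$. Summing over $v$ gives
\begin{equation}\label{lower}
6\deg D_j\geq\deg j,
\end{equation}
where $\deg j$ is the degree of the polar divisor of $j$.

We use three descriptions of admissibility.
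\begin{enumerate}
\item[(a)] If $p\geq5$ and $f=x^3+a_4x+a_6$, it means $|a_4|\leq R^2$ and $|a_6|\leq R^3$. Indeed, the bound on the $x^2$-coefficient of a translate forces $|\xi|\leq R$.
\item[(b)] If $f=x^3+a_2x^2+a_4x$, it means $|a_2|\leq R$ and $|a_4|\leq R^2$. Indeed, $-\xi$ is a root of the translate, so again $|\xi|\leq R$.
\item[(c)] If $p=3$ and $f=x^3+x^2+a_4x+a_6$, then $J:=1/j=a_4^2-a_4^3-a_6$. Translation fixes the $x^2$-coefficient and moves $a_4$ freely. So $r$ is admissible if and only if $r\geq0$ and
$$|J-\beta^2+\beta^3|\leq R^3\quad\text{for some }\beta\in F_v\text{ with }|\beta|\leq R^2.$$
This forces $|J|\leq R^6$.
\end{enumerate}

\subsection{Twists in characteristic $2$}
Put $J=1/j$ and $\wp(z)=z^2+z$. The curves with invariant $j$ are
$$E_A\colon y^2+xy=x^3+Ax^2+J,\qquad A\in F/\wp F,$$
and likewise over $F_v$ \cite[Appendix A]{Sil}. Every Weierstrass equation of $E_A$ has $\Delta=a_1^{12}J$. Call $r\geq0$ \emph{admissible} for $A$ at $v$ if $E_A$ has an equation over $\OO_v$ with $v(a_1)=r$. If $r_v(A)$ is the least admissible integer, then all larger ones are admissible, and $h(E_A)=\sum r_v(A)d_v$.

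Put $\Theta(a_3,a_4)=a_3^4+a_3^3+a_3a_4+a_4^2$. An \emph{$r$-witness} for $J\in F_v$ is a pair with
$$|a_3|\leq R^3,\qquad|a_4|\leq R^4,\qquad|J+\Theta(a_3,a_4)|\leq R^6.$$
Let $\nu=\max(0,-v(J))$ and $m=\min(r,\,3r-\nu/4)$. Define $\phi_v(r)=q_v^m$ if $J$ has an $r$-witness, and $\phi_v(r)=0$ otherwise.

\begin{lem}\label{local2}
If $J$ has no $r$-witness, then $r$ is admissible for no $A\in F_v$. If $J$ has one, then:
\begin{enumerate}
\item $\nu\leq12r$, and $m$ is a non-negative integer;
\item the $A\in F_v$ for which $r$ is admissible form one coset of $\wp F_v+\pi^{-2m}\OO_v$;
\item $J+\delta$ has an $r$-witness whenever $|\delta|\leq\max(R^6,R^2|J|^{1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale an integral equation with $v(a_1)=r$ so that $a_1=1$. Integrality becomes $|a_l|\leq R^l$. The substitution $x\mapsto x+a_2$ preserves these bounds and makes $a_2=0$. Then $(x,y)\mapsto(x+a_3,\,y+a_4+a_3^2)$ gives the equation of $E_{a_3}$, with $J=\Theta(a_3,a_4)+a_6$. These steps are reversible. So $r$ is admissible for $A$ exactly when $A\equiv a_3\pmod{\wp F_v}$ for some $r$-witness.

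Fix a witness $(a_3,a_4)$. If $|a_3|\leq R^2$, then $|J|\leq R^8$. If $|a_3|>R^2$, then $|J|=|a_3|^4$. This proves (1), and shows that $q_v^m=R$ in the first case and $q_v^m=R^3/|a_3|$ in the second.

Let $(a_3+\epsilon,a_4')$ be another witness, so that $|\Theta(a_3+\epsilon,a_4')+\Theta(a_3,a_4)|\leq R^6$. This sum is $\epsilon^4$ plus terms of size at most $\max(|\epsilon|R^6,R^8)$. Hence $|\epsilon|\leq R^2$, and $a_4'=a_4+\epsilon^2+\beta$ with $|\beta|\leq R^4$. For all such $\epsilon$ and $\beta$, expansion gives
\begin{equation}\label{diff}
\Theta(a_3+\epsilon,a_4')+\Theta(a_3,a_4)=a_3^2\epsilon+a_3\beta+\beta^2+(\epsilon^3+\epsilon a_4'),
\end{equation}
and the last bracket has size at most $R^6$.

Taking $\beta=0$ shows that every $\epsilon\in\pi^{-2m}\OO_v$ occurs. If $|a_3|\leq R^2$, there are no others. If $|a_3|>R^2$, then \eqref{diff} gives $|\epsilon+\wp(\beta/a_3)|\leq R^6/|a_3|^2=q_v^{2m}$. This proves (2). Finally, \eqref{diff} with $\beta=0$ gives a witness for $J+\delta$ whenever $|\delta|\leq\max(R^6,R^2|a_3|^2)$. This proves (3).
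\end{proof}

\subsection{The sum over twists}
For odd $p$ put $\varepsilon(D)=\sum_\chi\chi(D)$, the sum being over the homomorphisms $\chi\colon\Pic(C)\to\{\pm1\}$. For $p=2$ put $\varepsilon(D)=2$.

\begin{prop}\label{twists}
For $j\in F\setminus k$ one has
$$\zeta(x^w)\sum_{j(E)=j}x^{wh(E)}=\sum_DT(j,D)x^{\deg D},\qquad 0\leq T(j,D)\ll\prod_v\phi_v(r_v),$$
uniformly in $j$, where $D\geq0$ if $p=2$. Moreover $T(j,D)=\varepsilon(D)\prod_v\phi_v(r_v)$, except possibly when $p=2$ and $0<\prod_v\phi_v(r_v)<q^g$.
\end{prop}

\begin{proof}
Let $p$ be odd. Let $T(j,D)$ be $0$ unless $D\geq D_j$, and otherwise the number of $d\in F^\times/F^{\times2}$ with $\operatorname{div}(d)\equiv D\pmod2$. A given $d$ is counted for the divisors $D_d+2D'$ with $D'\geq0$, where $\deg D_d=2h(E_d)$. This gives the identity. The number of such $d$ is $2\#\Pic(C)[2]=\#(\Pic(C)/2)$ if the class of $D$ is divisible by $2$, and $0$ otherwise. So it equals $\varepsilon(D)$.

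Let $p=2$. Let $T(j,D)$ count the $A\in F/\wp F$ for which every $r_v$ is admissible. The identity again follows. Assume that no $\phi_v(r_v)$ vanishes, and put $\mathfrak m=\sum m_v\,v$, so that $\prod\phi_v(r_v)=q^{\deg\mathfrak m}$. In the adele ring $\mathbb A$, put $V_l=\prod\pi^{-lm_v}\OO_v$. Then $H^1(\OO(l\mathfrak m))=\mathbb A/(F+V_l)$ and $\wp^{-1}(V_2)=V_1$.

By Lemma \ref{local2}, the set counted by $T(j,D)$ is empty or a coset of $\mathcal S=(F\cap(\wp\mathbb A+V_2))/\wp F$. It is non-empty if $H^1(\OO(2\mathfrak m))=0$. Sending $\wp(y)+z$, with $z\in V_2$, to the class of $y$ gives an exact sequence
$$0\to H^0(\OO(2\mathfrak m))/\wp H^0(\OO(\mathfrak m))\to\mathcal S\to\ker\big(\wp\colon H^1(\OO(\mathfrak m))\to H^1(\OO(2\mathfrak m))\big)\to0.$$
By Riemann--Roch, $\#\mathcal S\leq2q^{\deg\mathfrak m+h^1(2\mathfrak m)}\leq2q^{\deg\mathfrak m+g}$. If $\deg\mathfrak m\geq g$, then $h^1(2\mathfrak m)=0$ and $\#\mathcal S=2q^{\deg\mathfrak m}$.
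\end{proof}

\section{Modular curves}\label{modular}
From now on $p\nmid N$. Away from $j=0,1728,\infty$, the cover $X_0(N)\to X(1)$ is \'etale, and its fibre over $j(E)$ is the Galois set of cyclic subgroups of order $N$ of $E$. So the pairs $(E,\Phi)$ with $j(E)\notin k$ correspond to pairs $(t,E)$, where $t\in X_0(N)(F)$ is non-constant and $j(E)=j(t)$. If $X_0(N)\cong\PP^1$, then $j(t)\in F^p$ if and only if $t\in F^p$.

\subsection{Equations}
We use the classical formulas \cite{Mai}
\begin{gather*}
j_3=\frac{(t+27)(t+3)^3}{t},\qquad j_9=\frac{t^3(t^3-24)^3}{t^3-27},\qquad j_{13}=\frac{(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3}{t},\\
j_5=\frac{P^3}{t}=1728+\frac{GQ^2}{t},\quad P=t^2+10t+5,\quad G=t^2+22t+125,\quad Q=t^2+4t-1,\\
j_7=\frac{GP^3}{t}=1728+\frac{Q^2}{t},\quad P=t^2+5t+1,\quad G=t^2+13t+49,\quad Q=t^4+14t^3+63t^2+70t-7.
\end{gather*}
They define finite maps over $\ZZ[1/N]$, so they describe $X_0(N)$ in every characteristic prime to $N$. The discriminant of $G$ is $-16$ for $N=5$ and $-27$ for $N=7$.

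We divide the levels $2\leq N\leq9$ into two classes.
\begin{itemize}
\item The \emph{two-point cases} are $N=5$ with $p$ odd, and $N=7$ with $p\neq3$. Here we put $e=e_v(t)=\max(0,v(G(t)))$.
\item The others are the \emph{one-point cases}. Here we shall choose a coordinate $s$ on $X_0(N)$ and put $e=e_v(s)=\max(0,-v(s))$.
\end{itemize}
We write $\phi_v(s,r)$ or $\phi_v(t,r)$ for the weight of the corresponding $j$-invariant. For odd $p$, it is taken with respect to the equation chosen in the proofs below. The resulting formulas also define it at constant and at local points.

\subsection{Local weights}
\begin{lem}\label{two}
In the two-point cases,
$$\phi_v(t,r)=\begin{cases}\one[e\leq2r],&N=5,\\ \one[2e\leq3r],&N=7,\ p\geq5,\\ \one[e\leq3r]\,q_v^{\min(r,3r-e)},&N=7,\ p=2.\end{cases}$$
\end{lem}

\begin{proof}
For $p\geq5$, take $y^2=x^3-3(P/G)x+2Q/G$ if $N=5$, and $y^2=x^3-3(P/G)x+2Q/G^2$ if $N=7$. On $\PP^1$, the two coefficients have no common zero and are regular outside $G=0$. At the roots of $G$, the function $P/G$ has simple poles if $N=5$, and $Q/G^2$ has double poles if $N=7$. Apply (a).

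For $p=3$ and $N=5$ we have $J=t/G^3$, and we use (c). The case $e=0$ is clear. If $e>0$, then $t=1+i+iG+O(G^2)$ for a square root $i\in k_v$ of $-1$. So $J=\beta^2-\beta^3+O(\beta)$ with $\beta=(i-1)/G$. Hence $r$ is admissible if $e\leq2r$. The bound $|J|\leq R^6$ gives the converse.

For $p=2$ and $N=7$ we have $J=t/G^4$, so $\nu=4e$. If $e>0$, then $t=\omega+G+O(G^2)$ for a root $\omega\in k_v$ of $G$. So $J=a_3^4+a_3^3+O(a_3^2)$ with $a_3=\omega/G$, and $(a_3,0)$ is an $r$-witness if $e\leq3r$. Lemma \ref{local2}(1) gives the converse.
\end{proof}

\begin{lem}\label{one}
In each one-point case there is a coordinate $s$ with the following properties, where $\alpha,\beta_r,r^*,e^*$ are given by the table.
\begin{enumerate}
\item The weight $\phi_v(\cdot,r)$ vanishes for $r<0$. It is compactly supported and invariant under translation by $\OO_v$, and $\phi_v(s,0)=\one[e=0]$.
\item The integrals $I_v(r)=\int_{F_v}\phi_v(s,r)\,ds$ satisfy \eqref{star}.
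\item One has $\phi_v(s,r^*)\geq\phi_v^*(s):=q_v^{\alpha r^*-1-e^*}\one[e\leq e^*]$.
\item If $p=2$, the set where $\phi_v(s,1)>1$ contributes $q_v^{\alpha-1}$ to $I_v(1)$.
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$&$N$&$\alpha$&$(\beta_1,\beta_2,\beta_3)$&$(r^*,e^*)$\\ \hline
odd&$2$&$3$&$(1,0,0)$&$(1,2)$\\ \hline
odd&$3$&$2$&$(1,1,0)$&$(1,1)$\\ \hline
odd&$4$&$2$&$(1,0,0)$&$(1,1)$\\ \hline
odd&$6,8,9$&$1$&$(1,1,0)$&$(2,1)$\\ \hline
$3$&$7$&$1$&$(1,1,0)$&$(2,1)$\\ \hline
$2$&$3$&$4$&$(2,0,0)$&$(1,3)$\\ \hline
$2$&$5$&$3$&$(1,0,0)$&$(1,1)$\\ \hline
$2$&$9$&$2$&$(2,1,1)$&$(1,1)$\\ \hline
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
For (2), it is enough to show that $I_v(r)-\beta_rq_v^{\alpha r-1}\ll(r+1)q_v^{\alpha r-\max(2,r/4)}$. All four claims can be read off from the formulas below.

\emph{Odd $p$ and $N\in\{2,3,4,6,8,9\}$.} We show that
$$\phi_v(s,r)=\one[\kappa e\leq6r],\qquad I_v(r)=q_v^{\lfloor6r/\kappa\rfloor},$$
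where $\kappa=3,4,6,12,12,12$ respectively.

For $p\geq5$, the elliptic points are counted as in characteristic zero \cite[Example 5.6.12]{VZB}, so there is at most one. If it exists, place it at $s=\infty$. The finite zeros of $j$ are then triple, and those of $j-1728$ are double. So $j/(j-1728)=P_1^3/Q_1^2$ with coprime $P_1,Q_1\in k[s]$ and $\max(3\deg P_1,2\deg Q_1)=\kappa$. Apply (a) to $y^2=x^3-3P_1x+2Q_1$.

For $p=3$, apply (b) to the classical families $y^2=x^3+a_2x^2+a_4x$ over $X_0(2)$, $X_0(4)$, $X_0(8)$. They have $(a_2,a_4)=(1,s)$, $(s,1)$, $(s^2-2,1)$ respectively.

\emph{The case $p=3$, $N=7$.} Here $j=(t-1)^2(t+1)^6/t$. With $s=1/(t-1)$ we get $J=s^7(s+1)/(s-1)^6$. Let $r_0$ be the least admissible integer for the equation in (c).

If $\xi=s-1$ has positive valuation, then $J=-\xi^{-6}+\xi^{-4}+O(\xi^{-3})$. Taking $\beta=\xi^{-2}$ gives $r_0=v(\xi)$. If $e>0$, then $J=s^2+s+O(1/s)$ and $e\leq3r_0$. Translating $s$ by $\OO_v$ then changes $J$ by $O(s)$, so it does not change $r_0$. In the remaining cases $r_0=0$.

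We twist the equation by $s-1$, which replaces $r_0$ by $\rho_v=r_0-v(s-1)$. Thus $\rho_v=0$ if $e=0$, and $\rho_v=e+r_0\geq4e/3$ if $e>0$. We need the following values.
\begin{itemize}
\item If $e=1$, then $r_0=1$.
\item If $e=2$, then $r_0>1$. Indeed $|J|=q_v^4$, while for $|\beta|\leq q_v^2$ the size of $\beta^2-\beta^3$ is $q_v^6$ or at most $q_v^3$.
\item If $e=3$ and $r_0=1$, the coefficient of $\pi^{-5}$ in $J$ vanishes. So the coefficient of $\pi^{-2}$ in $s$ vanishes. These $s$ have measure at most $q_v^2$.
\end{itemize}
Hence $I_v(1)=1$, $\phi_v(s,2)=\phi_v(s,3)=\one[e\leq1]$, $I_v(4)\leq2q_v^2$, and $I_v(r)\leq q_v^{\lfloor3r/4\rfloor}$ for $r\geq5$.

\emph{The cases $p=2$, $N=3,9$.} For $N=3$ and $s=1/(t+1)$ we have $J=s^4+s^3$. For $N=9$ and $s=1/t$ we have $J=s^{12}+s^9$. So $(s,0)$, respectively $(s^3,0)$, is an $r$-witness whenever $\nu\leq12r$. For $N=3$ this gives
$$\phi_v(s,r)=\one[e\leq3r]\,q_v^{\min(r,3r-e)},\qquad I_v(r)=q_v^{3r}\big(1+r(1-q_v^{-1})\big).$$
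For $N=9$ it gives $\phi_v(s,r)=\one[e\leq r]\,q_v^{\min(r,3r-3e)}$. Therefore
$$I_v(1)=2q_v-1,\quad I_v(2)=q_v^3+q_v^2-q_v,\quad I_v(3)=q_v^5+q_v^3-q_v^2,\quad I_v(r)\leq(r+1)q_v^{\lfloor5r/3\rfloor}.$$

\emph{The case $p=2$, $N=5$.} With $s=1/(t+1)$ we have $J=s^6+s^5$ and $\nu=6e$. If $e\leq r$, then $(0,0)$ is a witness and $\phi_v(s,r)=q_v^r$. If $\phi_v(s,r)\neq0$, then $e\leq2r$.

Suppose $0<e\leq2r$. Translating $s$ by $\OO_v$ changes $J$ by $O(s^4)$, and $|s|^4\leq R^2|J|^{1/2}$. So Lemma \ref{local2}(3) gives the invariance. Since $e+m\leq\min(e+r,3r-e/2)\leq7r/3$, we have $I_v(r)\leq(2r+1)q_v^{\lfloor7r/3\rfloor}$. This suffices for $r\geq2$.

It remains to consider $r=1$ and $e=2$, where $m=0$. Write $s=s_2\pi^{-2}+s_1\pi^{-1}+O(1)$. If $J$ has a $1$-witness, its coefficient of $\pi^{-10}$ vanishes. That coefficient is $s_2^4(s_1^2+s_2)$. So these $s$ have measure at most $q_v$, and $I_v(1)=q_v^2+O(q_v)$.
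\end{proof}

\subsection{The invariants in the tame case}
\begin{proof}[Proof of Theorem \ref{conj}]
By Theorem \ref{main}, only the invariants have to be computed. We use the definitions of \cite[Sections 1.1 and 4.2]{DH}, read over $k$. Thus the orbifold pseudoeffective cone is dual to the cone of classes of covering families of stacky curves. Such a class records the degree $n$ over $X_0(N)$ and the number $n_y$ of points in each twisted sector $y$.

The geometric twisted sectors are as in \cite{DH}. There is one sector $y_0$ dominating $X_0(N)$. It has age $0$ and raises the height by $c_{y_0}=6$. Over an elliptic point $P$ of order $o_P\in\{2,3\}$, there are two sectors $y$ for each $1\leq e_y<o_P$. They occur at points of multiplicity congruent to $e_y$ modulo $o_P$ in the fibre over $P$, and a ramified quadratic twist exchanges them. Both have age $e_y/o_P$, and their values $c_y$ are $6e_y/o_P$ and $6+6e_y/o_P$. The intersection numbers with the orbifold anticanonical class and with the naive height are
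$$\Big(2-\sum_P(1-1/o_P)\Big)n+\sum_y(1-\age y)n_y\qquad\text{and}\qquad\kappa n+\sum_yc_yn_y.$$
The invariant $a$ is the supremum of the ratio of these two numbers.

All classes lie in the cone defined by $n,n_y\geq0$ and $\sum_{y\mapsto P}e_yn_y\leq n$ for each $P$. One extremal ray of this cone is that of $y_0$. It has ratio $1/6$, and it is realized by twists of a moving constant curve. The other rays arise by choosing, for each $P$, either no sector or one sector $y$ with $n_y=n/e_y$. Put $e_P=o_P$ in the first case and $e_P=e_y$ in the second. If the sectors with the smaller $c_y$ are chosen, the ratio is
$$\frac{2-\sum_P(1-1/e_P)}{\kappa+\sum_{e_P<o_P}6/o_P}.$$
Any other choice increases the denominator. For $N\geq10$ these ratios are at most $2/\kappa<1/6$, so $(a,b)=(1/6,1)$.

For $N\leq9$ there are at most two elliptic points, and every ray is a limit of classes. To see this, take a map $\PP^1\to X_0(N)$ of large degree with all multiplicities over $P$ equal to $e_P$. Twist it to obtain the chosen sectors, with at most one point in $y_0$. Hence $a$ is the largest ratio on a ray. The invariant $b$ is the dimension spanned by the rays attaining it, once conjugate sectors are identified. These rays are:
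\begin{itemize}
\item for $N=1,2,4$, the ray with $n>0$ and no sector;
\item for $N=3$, those with $e_P=1$ and $e_P=3$;
\item for $N=6,8,9$, both rays;
\item for $N=7$, the ray of $y_0$ and that with $(e_P)=(1,1)$;
\item for $N=5$, the ray of $y_0$ and the four with $(e_P)\in\{1,2\}^2$. They span dimension $4$ if $i\in k$, and dimension $3$ otherwise.
\end{itemize}
This gives the values in the table.
\end{proof}

\section{Counting}\label{counting}
We now prove Theorem \ref{weighted}. Define $A(n)$ by
$$\sum_nA(n)u^n=\zeta(u)\sum_{(E,\Phi),\ j(E)\notin k}\mu(j(E))u^{h(E)}.$$
It suffices to show that
\begin{equation}\label{goal}
A(n)\sim c\,q^{12an}n^{b-1}\quad\text{for some }c>0.
\end{equation}
Indeed, the weighted count up to height $q^{12n}$ is the convolution of $A$ with the coefficients of $1/((1-u)\zeta(u))$. Since $12a\geq2$, this series converges absolutely at $q^{-12a}$ to a positive value, and dominated convergence applies.

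For $2\leq N\leq9$, put
$$S(n)=\sum_t\ \sum_{\deg D=wn}\varepsilon(D)\prod_v\phi_v(t,r_v).$$
In the one-point cases the outer sum is over all $s\in F$. In the two-point cases it is over $U=\{t\in\PP^1(F):G(t)\neq0\}$. By Proposition \ref{twists},
\begin{equation}\label{reduce}
A(n)=\mu_0S(n)+O(S'(n)+S''(n)).
\end{equation}
Here $S'$ is the sum of $\prod\phi_v$ over the terms with $p\mid e_v$ for all $v$. It accounts for the constant points and for those with $j\in F^p$. The sum $S''$ occurs only for $p=2$. It is the sum of $\prod\phi_v$ over the terms with $\phi_v\leq1$ whenever $d_v\geq g$.

\subsection{Case $N=1$}
We follow \cite{dJ,Ach}, and check in addition that the curves with $j\in F^p$ are negligible. The Weierstrass models of $E$ over $C$ correspond to the effective divisors $D'$, the discriminant being $\Delta_{\min}+12D'$. So $A(n)$ is the weighted number of models with $j\notin k$ whose Hodge bundle $L$ has degree $n$.

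For large $n$, the models with Hodge bundle $L$ are the orbits of tuples $(a_l)\in\bigoplus_{l=1,2,3,4,6}H^0(L^l)$ under coordinate changes. There are $q^{16n+5(1-g)}$ tuples and $(q-1)q^{6n+3(1-g)}$ coordinate changes. Stabilizers have order $2$ when $j\notin k$.

Fix $v$. If $\Delta=0$ or $j\in F^p$, then $\Delta\,d(c_4^3)/d\pi-c_4^3\,d\Delta/d\pi$ vanishes at $v$. This is a polynomial condition of bounded degree on the $a_l$ modulo $\pi^2$. It is non-trivial, because $j$ is not a $p$-th power as a rational function of the $a_l$. For large $n$ the $a_l$ are equidistributed modulo $\pi^2$, so these tuples have proportion $O(1/q_v)$. As $v$ is arbitrary, the proportion tends to $0$. Therefore
$$A(n)\sim2\mu_0\,\#\Pic^0(C)\,q^{10n+2-2g}/(q-1).$$

\subsection{One-point cases}
Let $\alpha$ and $\beta_r$ be as in Lemma \ref{one}, and put $b=\sum\beta_r$. Then $(w\alpha/12,b)$ is the pair in Theorem \ref{main}.

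Let $\Psi$ be a compactly supported function on $\mathbb A$, invariant under $\widehat\OO=\prod\OO_v$. We have $F\cap\widehat\OO=k$, and the group $\mathbb A/(F+\widehat\OO)$ is dual to $H^0(\Omega_C^1)$ by the residue pairing. Hence
\begin{equation}\label{poisson}
\sum_{s\in F}\Psi(s)=q^{1-g}\sum_{\eta\in H^0(\Omega^1_C)}\int_{\mathbb A}\Psi(s)\psi_\eta(s)\,ds,
\end{equation}
where $\psi_\eta$ is the character attached to $\eta$. In particular, the sum is at most $q\int\Psi$ when $\Psi\geq0$. We apply this to $\Psi=\prod\phi_v(\cdot,r_v)$.

The term $\eta=0$ is governed by Lemma \ref{euler} with $c_v=I_v$. For odd $p$, the characters $1$ and $(-1)^{\deg}$ contribute equally, and all other $\chi$ are non-trivial on $\Pic^0(C)$. So for every $p$ this term contributes
$$2q^{1-g}z_1(wn)+O(q^{w\alpha n}n^{b-2})\sim c\,q^{w\alpha n}n^{b-1},\qquad c>0.$$

Each remaining sum is bounded by the coefficients of a product as in Lemma \ref{euler}, with one $\beta_r$ lowered by $1$. Finitely many places can be ignored in checking this.
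\begin{itemize}
\item Let $\eta\neq0$, and let $v$ not be a zero of $\eta$. Then $\psi_\eta$ is non-trivial on $\pi^{-1}\OO_v$, so $\int\phi_v^*\psi_\eta=0$. The local integral for $r=r^*$ is thus at most $I_v(r^*)-q_v^{\alpha r^*-1}$ in absolute value.
\item In $S'$ the set $e=e^*$ is excluded, since $p\nmid e^*$. This lowers $I_v(r^*)$ by at least $q_v^{\alpha r^*-1}(1-q_v^{-1})$.
\item In $S''$, Lemma \ref{one}(4) lowers $I_v(1)$ by $q_v^{\alpha-1}$ whenever $d_v\geq g$.
\end{itemize}
So these sums are $O(q^{w\alpha n}n^{b-2})$, and \eqref{goal} follows from \eqref{reduce}.

\subsection{Two-point cases}\label{torus}
Put $\alpha=1$ for odd $p$ and $\alpha=2$ for $p=2$, so that $w\alpha=2$. Put $\ell=1$ if $N=7$ and $p$ is odd, and $\ell=2$ otherwise. By Lemma \ref{two}, the weight is a function $\phi_v(e,r)$ with
\begin{equation}\label{bounds}
\begin{gathered}
\phi_v(e,0)=\one[e=0],\qquad\phi_v(e,r)\leq q_v^{(\alpha-1)r}\one[e\leq3r],\\
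\phi_v(e,1)=q_v^{\alpha-1}\ \ (e\leq\ell),\qquad\phi_v(e,1)\leq q_v^{\alpha-2}\ \ (e>\ell).
\end{gathered}
\end{equation}
We prove \eqref{goal} with $a=1/6$, where $b=2\ell$ if $G$ splits over $k$ and $b=\ell+1$ otherwise. These are the values in Theorem \ref{main}.

\subsubsection{Fourier expansion}
Let $k'=k[\theta]/(G(\theta))$ and $C'=C\otimes k'$. The map $t\mapsto t-\theta$, $\infty\mapsto1$, identifies $U$ with $(F\otimes k')^\times/F^\times$. Taking divisors gives a homomorphism
$$\lambda\colon U\to\Lambda:=\Div(C')/\Div(C)=\bigoplus_{v\text{ split}}\ZZ.$$
At split places $|\lambda_v(t)|=e_v(t)$, and at inert places $e_v(t)=0$. The kernel of $\lambda$ is the finite group of constant points, and its cokernel is $\Gamma=\Pic(C')/\Pic(C)$.

We detect the image of $\lambda$ by averaging over the characters $\psi$ of $\Gamma$. Up to a fixed positive factor, $S(n)$ is then the average over $\psi$ of the coefficient of $x^{wn}$ in $\sum_\chi\mathcal F_{\chi,\psi}$, where
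$$\mathcal F_{\chi,\psi}(x)=\prod_v\sum_{r\geq0}\sum_{\lambda_v}\phi_v(|\lambda_v|,r)\psi(\lambda_v)\chi(v)^rx^{rd_v}.$$
Here $\lambda_v=0$ at inert places, and only $\chi=1$ occurs if $p=2$. The character $(-1)^{\deg}$ contributes the same as $\chi=1$.

Put $y=q^{\alpha-1}x$. By \eqref{bounds},
\begin{equation}\label{factor}
\mathcal F_{\chi,\psi}(x)=\mathcal G_{\chi,\psi}(x)\,L(y,\chi)\prod_{e=1}^{\ell}L_{C'}\big(y,(\chi\circ\operatorname{Nm})\psi^e\big).
\end{equation}
The degrees of places of $C'$ are taken over $k$. The product $\mathcal G_{\chi,\psi}$ converges absolutely, as a series in $x$ and the values of $\psi$, on a disc of radius larger than $q^{-\alpha}$. Also $\mathcal G_{1,1}(q^{-\alpha})>0$.

\subsubsection{The non-split case}
Here $\Gamma$ is finite. Since $C$ has a divisor of degree $1$, every $\psi\neq1$ is non-trivial on $\Pic^0(C')$. Each $L$-factor in \eqref{factor} has at most simple poles on $|y|=1/q$. If $\chi$ is non-trivial on $\Pic^0(C)$, the first factor is a polynomial. If $\chi=1$ and $\psi\neq1$, the factor with $e=1$ is a polynomial. For $\chi=\psi=1$, there is a pole of order $\ell+1$ at $y=1/q$ and one of order at most $\ell$ at $y=-1/q$. So $S(n)\sim c\,q^{2n}n^{\ell}$ with $c>0$.

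\subsubsection{The split case}
Here $\Gamma\cong\Pic(C)$. Write $\psi=\psi_0z^{\deg}$, where $|z|=1$ and $\psi_0$ is one of the finitely many characters trivial on a fixed divisor of degree $1$. The $L$-factors become $\prod_{e=-\ell}^\ell L(yz^e,\chi\psi_0^e)$. Let $\Sigma$ be the set of $e\in[-\ell,\ell]$ for which $\chi\psi_0^e$ is trivial on $\Pic^0(C)$. Then
$$\mathcal F_{\chi,\psi}=\Big(\sum_{l,l'}\gamma_{l,l'}x^lz^{l'}\Big)\prod_{e\in\Sigma}(1\mp q^\alpha xz^e)^{-1},\qquad\sum_{l,l'}|\gamma_{l,l'}|q^{-\alpha l}<\infty.$$
Averaging the coefficient of $x^{wn}$ over $z$ leads to counting the solutions in non-negative integers of
$$\sum_{e\in\Sigma}n_e=wn-l,\qquad\sum_{e\in\Sigma}e\,n_e=-l'.$$
There are $O(n^{\max(0,\#\Sigma-2)})$ solutions, uniformly in $l,l'$. This is $O(n^{2\ell-2})$ unless $\chi$ and $\psi_0$ are both trivial on $\Pic^0(C)$.

For $\chi=\psi_0=1$ we have $\#\Sigma=2\ell+1$, and all the signs are minus signs. Solving for $n_0$ and $n_1$ leaves the lattice points of a polytope of dimension $2\ell-1$. After scaling by $1/n$, this polytope tends to one with non-empty interior that does not depend on $l,l'$. Moreover $\sum\gamma_{l,l'}q^{-\alpha l}>0$. Dominated convergence gives $S(n)\sim c\,q^{2n}n^{2\ell-1}$ with $c>0$.

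\subsubsection{The error terms}
We bound $S'$ and $S''$ by summing over all of $\Lambda$. In $S'$, the terms with $r=1$ and $e\leq\ell$ that survive are those with $e=0$ for odd $p$, and $e=0,2$ for $p=2$. The corresponding product has poles of order at most $1$ for odd $p$. For $p=2$ the order is at most $3$ in the split case and at most $2$ otherwise. In each case it is less than $b$.

In $S''$, no term with $r=1$ and $e\leq\ell$ survives when $d_v\geq g$, so there is no pole on $|x|=q^{-\alpha}$. Now \eqref{goal} follows from \eqref{reduce}.

\subsection{Cases $N\geq10$}
For non-constant $t\in X_0(N)(F)$, let $\deg t$ be its degree as a map from $C$, so that $\deg j(t)=\kappa\deg t$. Put $A_t(n)=\sum_{\deg D=wn}T(j(t),D)$. Then $A(n)=\sum_t\mu(j(t))A_t(n)$. We construct $W(t)$ such that
\begin{equation}\label{dom}
A_t(n)\ll W(t)q^{2n},\qquad\lim_nq^{-2n}A_t(n)\text{ exists and is positive},\qquad\sum_tW(t)<\infty,
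\end{equation}
the first bound being uniform in $t$. Then \eqref{goal} follows by dominated convergence.

If $X_0(N)$ has genus zero, then $\kappa>12$, and $O(q^{2d})$ points have degree at most $d$. If the genus is positive, the number of such points is bounded by a polynomial in $d$. This follows from the Mordell--Weil theorem for the Jacobian and the positivity of the N\'eron--Tate height.

\subsubsection{Odd characteristic}
Take $W(t)=q^{-\deg D_{j(t)}}$. The effective divisors of degree $d$ number $O(q^d)$. They are asymptotically a constant times $q^d$, and they equidistribute among divisor classes. So Proposition \ref{twists} gives the first two claims in \eqref{dom}. By \eqref{lower}, $W(t)\leq q^{-\kappa\deg t/6}$, which gives the third.

\subsubsection{Characteristic $2$}
Let $Z_t$ be the set of places with $\nu_v>0$, and take
$$W(t)=\prod_{v\in Z_t}\sum_r\phi_v(r)q_v^{-2r}.$$
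This is positive, since $\phi_v(r)=q_v^r$ for $r\geq\nu_v/6$. Outside $Z_t$ we have $\phi_v(r)=q_v^r$ for all $r\geq0$. So those places contribute $\zeta(qx)$ with the Euler factors at $Z_t$ removed. The coefficients of that series are $O(q^{2n})$ uniformly in $t$, and they are asymptotic to a positive multiple of $q^{2n}$. For fixed $t$, only finitely many $D$ are exceptional in Proposition \ref{twists}. This gives the first two claims in \eqref{dom}.

For $v\in Z_t$ we have $\phi_v(0)=0$, so
\begin{equation}\label{tent}
\sum_r\phi_v(r)q_v^{-2r}\leq\sum_{r\geq1}q_v^{\min(-r,\,r-\nu_v/4)}\leq4q_v^{-\max(1,\nu_v/8)}.
\end{equation}
Also $4^{\#Z_t}\ll_\delta q^{\delta\deg t}$ for every $\delta>0$. Hence $W(t)\ll_\delta q^{(\delta-\kappa/8)\deg t}$. This is summable if the genus is positive, and also for $N=25$, where $\kappa=30$.

The only level left is $N=13$. Here $j=G^4(t+1)^6/t$ with $G=t^2+t+1$. Define $e_v(t)$ and $\lambda$ from this $G$ as in Section \ref{torus}, so that $\sum e_vd_v=2\deg t$. In \eqref{tent}, the zeros of $t+1$ together contribute $q^{-3\deg t/4}$, and each place with $e_v>0$ contributes at most $q_v^{-1}$, apart from the factors $4$. Taking $\delta=1/4$, we obtain
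$$W(t)\ll q^{-\deg t/2}\prod_{e_v>0}q_v^{-1}=\prod_{e_v>0}q_v^{-1-e_v/4}.$$
Since $\lambda$ has finite kernel,
$$\sum_tW(t)\ll\prod_v\Big(1+2\sum_{e\geq1}q_v^{-1-e/4}\Big)<\infty.$$
This proves \eqref{dom} in the last case, and with it Theorem \ref{weighted}.\qed

\end{document}
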